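\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\poly}{poly}

\title{Closure Results for Polynomial Factorization via Logarithms}
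\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chou, Kumar and Solomon showed that if a polynomial $P$ has a small circuit of depth $\Delta$, then its low degree factors have small circuits of depth $\Delta+O(1)$. Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi and Saraf later removed the degree restriction. Both proofs approximate the power series roots of $P$ over an algebraic closure and then assemble a factor from its roots.

We give a short proof of the unrestricted theorem which uses no power series roots, no lifting and no field extensions. It rests on one identity. If $f$ is a degree $d$ factor of $P$, then up to degree $d$ the Taylor series of $\log f$ at a suitable point is a linear combination of the Taylor series of $\log P$ at $d\cdot\deg(P)+1$ points. The identity follows from Lagrange interpolation and one division with remainder. Exponentiating it gives a circuit for $f$ of polynomial size and depth $\Delta+5$.

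The same argument gives the known hardness-randomness tradeoff for bounded depth circuits, and the closure of $\VNP$, formulas and algebraic branching programs under taking factors. We work over fields of characteristic zero.
\end{abstract}

\section{Introduction}
If a polynomial is easy to compute, are its factors also easy to compute? For general arithmetic circuits and polynomials of polynomially bounded degree, Kaltofen~\cite{Kal89} showed that they are: the class $\VP$ is closed under taking factors. His argument builds a factor through many rounds of successive approximation, and so does not preserve the depth of a circuit.

For bounded depth circuits, the first results needed the individual degree to be bounded~\cite{DSY09,O16}. Chou, Kumar and Solomon~\cite{CKS18} replaced this with a bound on the degree of the factor, and Bhattacharjee et al.~\cite{BKRRSS25} showed that neither restriction is needed. The purpose of this paper is to give a simpler proof of these theorems. The complete proof consists of Lemma~\ref{lem:key} and Section~\ref{sec:factors}. Besides univariate polynomial arithmetic, it uses only Gauss' lemma and the series for $\log$ and $\exp$.

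\subsection{Hardness and Randomness}
One reason to care about depth comes from polynomial identity testing (PIT). Kabanets and Impagliazzo~\cite{KI04} turn a hard polynomial into a hitting set. In their analysis, a circuit on which the hitting set fails yields a small circuit for a multiple of $y-\varphi(\vx)$, where $\varphi$ is the hard polynomial. If $\varphi$ is only known to be hard for shallow circuits, one must extract it from this multiple without adding much depth. The theorem of~\cite{CKS18} does this for $\varphi$ of low degree. Together with the lower bounds of Limaye, Srinivasan and Tavenas~\cite{LST21}, it gives subexponential time PIT for constant depth circuits.

\section{Results and Prior Work}
Throughout, $\F$ is a field of characteristic zero and all circuits are over $\F$.

\subsection{Factors of Polynomials with Bounded Depth Circuits}
\begin{theorem}\label{thm:factor}
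Let $P\in\F[\vx]$ be a nonzero polynomial of degree at most $r$ in $n$ variables, computed by a circuit of size $s$ and depth $\Delta$. Then every factor $f$ of $P$ of degree $d\geq1$ has a circuit of depth at most $\Delta+5$ and size $O(d^3r^2(s+n+d^2))$.
\end{theorem}

This implies the main theorem of Chou, Kumar and Solomon~\cite[Theorem 2.1]{CKS18}, which gives depth $\Delta+O(1)$ and size $\poly(s,r,n)\cdot d^{O(\sqrt d)}$ for irreducible $f$. The bound of $\poly(s,r,n)$ at depth $\Delta+O(1)$ is due to Bhattacharjee et al.~\cite{BKRRSS25}. Our contribution is the proof, along with the explicit parameters it gives.

\paragraph{Comparison with~\cite{CKS18} and~\cite{BKRRSS25}.}
The proof in~\cite{CKS18} combines Hensel lifting, the reduction to depth three of~\cite{GKKS16}, and a lemma of Oliveira~\cite{O16} for combining approximate roots. The simplest earlier proof that we know is that of~\cite{BKRRSS25}. After preprocessing, it has three stages.
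\begin{itemize}
\item The polynomial is split into power series roots, whose coefficients lie in $\overline{\F}$.
\item Each root is expressed by a formula of Furstenberg~\cite{Fur67}, a relative of Lagrange inversion, and the formula is converted into a shallow circuit.
\item The roots are recombined into a factor. To do this over $\F$, the proof uses the constant depth computation of symmetric functions of roots due to Andrews and Wigderson~\cite{AW24}.
\end{itemize}
We keep the usual preprocessing, namely the choice of a direction and an origin, and the usual final interpolation. The three stages above are replaced by Lemma~\ref{lem:key}, which produces the logarithm of the whole factor at once, over $\F$. Repeated factors need no separate treatment, since the multiplicity enters only as a scalar.

\paragraph{Origins of the ideas.}
Taking a logarithm, splitting it according to its singularities and exponentiating is the classical method of Wiener and Hopf~\cite{WH31}. Logarithmic derivatives are a standard tool for recombining lifted factors (see~\cite{Lec06} and, for constant depth circuits,~\cite{BKRRSS26}), and Furstenberg's formula is itself a coefficient of one. Dutta, Saxena and Sinhababu~\cite{DSS17} come close to our approach: they evaluate $\partial_yP/P$ at several values of $y$ and solve a linear system, but do so to advance the power series roots by one degree at a time. The case $d=1$ of Lemma~\ref{lem:key} is essentially the first step of Hensel lifting; compare~\cite[Theorem 24]{HG26}. A truncated exponential is also how~\cite{AW24} pass from power sums to coefficients. What we have not seen before is the resulting expression for $\log f$ as a short linear combination of shifts of $\log P$ (Lemma~\ref{lem:shifts}).

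\subsection{Hardness vs Randomness for Bounded Depth Circuits}
For a factor of the form $y-\varphi(\vx)$, the exponential is not needed, and this saves two layers.

\begin{theorem}\label{thm:root}
Let $P\in\F[\vx,y]$ be a nonzero polynomial of degree at most $r$ in $n+1$ variables, computed by a circuit of size $s$ and depth $\Delta$. If $\varphi\in\F[\vx]$ has degree $d\geq 1$ and $P(\vx,\varphi)=0$, then $\varphi$ has a circuit of depth at most $\Delta+3$ and size $O(d^2r^2(s+n+d^2))$.
\end{theorem}

This matches the depth in~\cite[Theorem 2.5]{CKS18}, without the factor $d^{O(\sqrt d)}$ in the size. We therefore recover the tradeoff of~\cite[Theorem 2.3]{CKS18} with the same loss in depth, and with no condition on the degree of the hard polynomial. That this condition can be dropped, at a loss of $O(1)$ in depth, is known from~\cite{BKRRSS25}.

Call a family of multilinear polynomials $f_m\in\Q[z_1,\dots,z_m]$ \emph{explicit} if the coefficients of $f_m$ have $\poly(m)$ bits and can be listed in time $2^{O(m)}$.

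\begin{theorem}\label{thm:pit}
Let $\Delta\geq6$ and $\varepsilon>0$. Suppose that an explicit multilinear family $\{f_m\}$ requires depth $\Delta$ circuits of size $m^{\omega(1)}$. Then there is a deterministic blackbox PIT algorithm, running in time $n^{O(n^{2\varepsilon})}$, for $n$-variate circuits over $\Q$ of depth $\Delta-5$ whose size and degree are $\poly(n)$.
\end{theorem}

The restriction to size and degree $\poly(n)$ is also made in the proof in~\cite{CKS18}.

\subsection{Factors of Polynomials in $\VNP$ and Other Classes}
Our circuit for $f$ is a small formula applied to shifts and scalings of $P$. This gives a common proof of the following results, which are due to~\cite{CKS18} for $\VNP$, to~\cite{ST21} for branching programs, and to~\cite{BKRRSS25} for formulas.

\begin{theorem}\label{thm:others}
Let $P\in\F[\vx]$ be a nonzero polynomial of degree at most $r$ in $n$ variables, and let $f$ be a factor of $P$.
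\begin{enumerate}
\item If $P=\sum_{\vu\in\{0,1\}^m}S(\vx,\vu)$ and $S$ has a circuit of size $s$, then $f=\sum_{\vv\in\{0,1\}^{m'}}S'(\vx,\vv)$, where $m'$ and the circuit size of $S'$ are $\poly(s,r,n,m)$. Moreover, $\VNP$ is closed under taking factors.
\item If $P$ has a formula or an algebraic branching program of size $s$, then $f$ has one of size $\poly(s,r,n)$.
\end{enumerate}
\end{theorem}

\section{Proof Overview}
Write $P=f^eg$ with $f$ and $g$ coprime. After a change of coordinates that introduces a variable $y$, we may assume that $f$ is monic in $y$ and that $f_0=f(\vzero,y)$ and $g_0=g(\vzero,y)$ are coprime. With $P_0=P(\vzero,y)$, we have
\[
\log (P/P_0)=e\log (f/f_0)+\log (g/g_0).
\]
Expand both sides as series in $\vx$ up to degree $d$. Every coefficient is a rational function of $y$. The coefficients of $\log(f/f_0)$ have denominator $f_0^d$ and vanish at infinity, while those of $\log(g/g_0)$ have denominator $g_0^d$. Hence partial fractions separate the two summands.

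The point is that this separation is one and the same $\F$-linear map for all monomials in $\vx$, and that it acts on a space of rational functions in which each element is determined by $dr+1$ values. So $\log(f/f_0)$ is a linear combination of $dr+1$ evaluations of $\log (P/P_0)$, with weights that do not depend on $\vx$. It remains to exponentiate. Up to degree $d$, both $\log$ and $\exp$ are univariate polynomials of degree $d$, and each costs two layers.

\section{Preliminaries}
\subsection{Notation}
We write $\vx=(x_1,\dots,x_n)$. For a polynomial $h$, we let $\h_k[h]$ be its homogeneous component of degree $k$ in $\vx$, and $\h_{\leq d}[h]=\sum_{k\leq d}\h_k[h]$. The variable $y$ is never counted in these degrees. For $h\in\F[\vx,y]$, we write $h_0=h(\vzero,y)\in\F[y]$. We call $h$ \emph{monic} if $\deg_yh\geq1$ and its leading coefficient in $y$ is a nonzero element of $\F$.

\subsection{Arithmetic Circuits}
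As in~\cite{CKS18}, circuits have alternating layers of sum and product gates with a sum gate on top, and size is the number of wires. Fan-in is unbounded, parallel wires are allowed, and a sum gate may compute any affine combination of its inputs.

\begin{definition}
A \emph{copy} of an $n$-variate polynomial $P$ is a polynomial $\alpha P(\ell_1,\dots,\ell_n)+\beta$, where $\alpha,\beta\in\F$ and each $\ell_i$ is an affine function of at most one variable.
\end{definition}

If $P$ has a circuit of size $s$ and depth $\Delta$, then each copy has a circuit of size at most $s+n$ and depth at most $\Delta+1$. Indeed, $\alpha$ and $\beta$ are absorbed by the top gate. The $\ell_i$ form one new bottom layer, or are absorbed by the bottom layer if it consists of sum gates.

\subsection{Extracting Homogeneous Components}
\begin{lemma}[Interpolation]\label{lem:interp}
For all $d$ and $T$, there are $\omega_0,\dots,\omega_T\in\F$ such that $\h_{\leq d}[Q]=\sum_{t=0}^T\omega_t\,Q(t\vx)$ for every $Q\in\F[\vx]$ of degree at most $T$.
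\end{lemma}
\begin{proof}
We have $Q(t\vx)=\sum_{k=0}^Tt^k\,\h_k[Q]$, and the Vandermonde matrix $(t^k)_{0\leq t,k\leq T}$ is invertible.
\end{proof}

\subsection{Truncated Logarithms}
Fix $d\geq1$, and let
\[
L(z)=\sum_{i=1}^d\frac{(-1)^{i-1}}{i}z^i,\qquad E(z)=\sum_{i=0}^d\frac{z^i}{i!}.
\]
For a field $\K\supseteq\F$ and $h\in\K[\vx]$ with $h(\vzero)\neq0$, define
\[
\Log h=\h_{\leq d}\left[L\left(\frac{h}{h(\vzero)}-1\right)\right].
\]
This is the formal power series $\log(h/h(\vzero))$, truncated at degree $d$. The usual identities for $\log$ and $\exp$ give
\begin{equation}\label{eq:log}
\Log(hh')=\Log h+\Log h',\qquad \h_{\leq d}[h]=h(\vzero)\cdot\h_{\leq d}\big[E(\Log h)\big].
\end{equation}
For $h\in\F[\vx,y]$ with $h_0\neq0$, we apply the definition with $\K=\F(y)$. If $b\in\F$ and $h_0(b)\neq0$, then setting $y=b$ in $\Log h$ gives $\Log h(\vx,b)$, the truncated logarithm of the polynomial $h(\vx,b)\in\F[\vx]$.

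\section{Roots of Polynomials with Shallow Circuits}
We begin with the lemma behind all the results. It applies to factors of any degree in $y$.

\begin{lemma}\label{lem:key}
Let $P=f^eg$ in $\F[\vx,y]$, with $e\geq1$ and $\deg_yP\leq r$. Suppose that $f$ is monic and that $f_0$ and $g_0$ are coprime. Let $b_0,\dots,b_{dr}\in\F$ be distinct, with $P_0(b_j)\neq0$ for all $j$. Then there are $\lambda_0,\dots,\lambda_{dr}\in\F[y]$ such that
\[
f_0^d\cdot\Log f=\sum_{j=0}^{dr}\lambda_j(y)\cdot\Log P(\vx,b_j).
\]
\end{lemma}
\begin{proof}
For any $h\in\F[\vx,y]$ with $h_0\neq0$, the definition of $\Log$ gives
\begin{equation}\label{eq:clear}
h_0^d\cdot\Log h=\h_{\leq d}\left[\sum_{i=1}^d\frac{(-1)^{i-1}}{i}\,(h-h_0)^i\,h_0^{d-i}\right],
\end{equation}
which is a polynomial of $y$-degree at most $d\deg_yh$. Put $u=f_0^d\Log f$ and $v=g_0^d\Log g$. Since $f$ is monic, $\deg_y(f-f_0)<\deg f_0$, and so $\deg_yu<\deg f_0^d$. By~\eqref{eq:log},
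\[
w:=(f_0g_0)^d\cdot\Log P=e\,g_0^d\,u+f_0^d\,v .
\]
Let $G\in\F[y]$ be an inverse of $e\,g_0^d$ modulo $f_0^d$. Then $u\equiv Gw\pmod{f_0^d}$. By the bound on its degree, $u$ is the remainder of $Gw$ on division by $f_0^d$.

The polynomial $w$ has $y$-degree at most $d(\deg_yf+\deg_yg)\leq dr$. So, if $\delta_0,\dots,\delta_{dr}\in\F[y]$ is the Lagrange basis for the nodes $b_j$, then
\[
w=\sum_j\delta_j(y)\,w(\vx,b_j)=\sum_j\gamma_j\,\delta_j(y)\cdot\Log P(\vx,b_j),\qquad\text{where }\gamma_j=\big(f_0(b_j)g_0(b_j)\big)^d\in\F.
\]
Taking the remainder modulo $f_0^d\in\F[y]$ is an $\F[\vx]$-linear operation. Hence the lemma holds with $\lambda_j=(\gamma_j\,\delta_j\,G)\bmod f_0^d$.
\end{proof}

The theorem on roots follows by reading off one coefficient. It is not used in Section~\ref{sec:factors}.

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Write $P=(y-\varphi)^eg$ with $e\geq1$ and $g(\vx,\varphi)\neq0$, and choose $\vc\in\F^n$ with $g(\vc,\varphi(\vc))\neq0$. Then $y-\varphi(\vc)$ and $g(\vc,y)$ are coprime. So Lemma~\ref{lem:key} applies to $P(\vc+\vx,y)$ and its factor $f=y-\varphi(\vc+\vx)$, with any distinct $b_0,\dots,b_{dr}$ that are not roots of $P(\vc,y)$.

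Here $f_0=y-\varphi(\vc)$, and $f-f_0=\varphi(\vc)-\varphi(\vc+\vx)$ does not involve $y$. By~\eqref{eq:clear}, the coefficient of $y^{d-1}$ in $f_0^d\Log f$ is $\varphi(\vc)-\varphi(\vc+\vx)$. Let $\mu_j$ be the coefficient of $y^{d-1}$ in $\lambda_j$. Then
\[
\varphi(\vc+\vx)=\h_{\leq d}[Q],\qquad\text{where }Q=\varphi(\vc)-\sum_{j=0}^{dr}\mu_j\,L\left(\frac{P(\vc+\vx,b_j)}{P(\vc,b_j)}-1\right).
\]
Since $\deg Q\leq dr$, Lemma~\ref{lem:interp} gives $\varphi=\sum_{t=0}^{dr}\omega_t\,Q(t(\vx-\vc))$. This is an affine combination of the first $d$ powers of $(dr+1)^2$ copies of $P$. A copy and its powers take $O(s+n+d^2)$ wires, and the depth is at most $(\Delta+1)+2$.
\end{proof}

\section{Arbitrary Factors of Polynomials with Shallow Circuits}\label{sec:factors}
We now apply Lemma~\ref{lem:key} along a suitable line.

\begin{lemma}\label{lem:shifts}
Let $P\in\F[\vx]$ be nonzero of degree at most $r$, and let $f$ be a factor of $P$ of degree $d\geq1$. There are points $\vc,\vp_0,\dots,\vp_{dr}\in\F^n$ with $f(\vc)\neq0$ and $P(\vp_j)\neq0$, and scalars $\mu_0,\dots,\mu_{dr}\in\F$, such that
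\[
\Log f(\vc+\vx)=\sum_{j=0}^{dr}\mu_j\Log P(\vp_j+\vx).
\]
\end{lemma}
\begin{proof}
Write $f=f_1\cdots f_k$ with each $f_i$ irreducible, allowing repetitions. For each $i$, write $P=f_i^{e_i}g_i$ with $f_i\nmid g_i$.

\paragraph{Choosing the line.}
Choose $\va\in\F^n$ with $\h_d[f](\va)\neq0$. The top homogeneous component of each $f_i$ is then nonzero at $\va$, so $f_i(\vx+y\va)$ is monic. The substitution $\vx\mapsto\vx+y\va$ is an automorphism of $\F[\vx,y]$. Hence $f_i(\vx+y\va)$ is irreducible and does not divide $g_i(\vx+y\va)$, and by Gauss' lemma the two are coprime in $\F(\vx)[y]$. Clearing denominators in a B\'ezout identity gives
\[
A_i\cdot f_i(\vx+y\va)+B_i\cdot g_i(\vx+y\va)=\rho_i(\vx),
\]
with $A_i,B_i\in\F[\vx,y]$ and $\rho_i\in\F[\vx]$ nonzero. Choose $\vc\in\F^n$ at which $f\rho_1\cdots\rho_k$ is nonzero. Then $f_i(\vc+y\va)$ and $g_i(\vc+y\va)$ are coprime for every $i$. In particular, $P(\vc+y\va)$ is a nonzero polynomial. Choose distinct $b_0,\dots,b_{dr}\in\F$ that are not among its roots, and put $\vp_j=\vc+b_j\va$.

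\paragraph{Applying Lemma~\ref{lem:key}.}
Apply the lemma to $P(\vc+\vx+y\va)$ and its factor $f_i(\vc+\vx+y\va)$. Set $y=0$ and divide by $f_i(\vc)^d\neq0$. This writes $\Log f_i(\vc+\vx)$ as an $\F$-linear combination of the polynomials $\Log P(\vp_j+\vx)$. Now sum over $i$, using~\eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
By Lemma~\ref{lem:shifts} and~\eqref{eq:log},
\[
f(\vc+\vx)=f(\vc)\cdot\h_{\leq d}\left[E\left(\sum_{j=0}^{dr}\mu_j\,L\left(\frac{P(\vp_j+\vx)}{P(\vp_j)}-1\right)\right)\right].
\]
The polynomial in square brackets has degree at most $d^2r$. Applying Lemma~\ref{lem:interp} and replacing $\vx$ by $\vx-\vc$, we get
\begin{equation}\label{eq:main}
f(\vx)=f(\vc)\sum_{t=0}^{d^2r}\omega_t\,E\left(\sum_{j=0}^{dr}\mu_j\,L\left(\frac{P\big(\vp_j+t(\vx-\vc)\big)}{P(\vp_j)}-1\right)\right).
\end{equation}
Each argument of $L$ is a copy of $P$. As $E$ and $L$ are sums of powers, \eqref{eq:main} is a $\sum\prod\sum\prod$ circuit whose inputs are $O(d^3r^2)$ copies of $P$. Its total depth is at most $(\Delta+1)+4$. Each copy takes at most $s+n$ wires, and each of the $O(d^3r^2)$ occurrences of $L$ or $E$ takes $O(d^2)$ more.
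\end{proof}

Writing out the powers in~\eqref{eq:main} without sharing any gates gives the following.

\begin{corollary}\label{cor:formula}
Every degree $d\geq1$ factor of a nonzero polynomial $P$ of degree at most $r$ is computed by a $\sum\prod\sum\prod$ formula of size $O(d^7r^2)$, with product fan-in at most $d$, whose leaves are copies of $P$.
\end{corollary}

\begin{remark}
Lemma~\ref{lem:shifts} can also be read as a product formula. With $z_j=P(\vp_j+\vx)/P(\vp_j)-1$, it says that $f(\vc+\vx)=f(\vc)\cdot\h_{\leq d}\big[\prod_j(1+z_j)^{\mu_j}\big]$. Each binomial series may be truncated at degree $d$ in $z_j$. If $\F$ is algebraically closed, these truncations split into linear factors, each of which is a copy of $P$. Interpolation then gives a circuit for $f$ of polynomial size and depth $\Delta+3$.
\end{remark}

\begin{remark}
Theorems~\ref{thm:factor} and~\ref{thm:root} also hold in characteristic greater than $3r^3$, with the same proofs. The identities~\eqref{eq:log} only need $d!$ to be invertible, and the multiplicities are at most $r$. Taking $\rho_i$ to be the resultant, which has degree at most $2r\deg f_i$, the field is large enough for every choice of points above.
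\end{remark}

\section{Deterministic PIT for Shallow Circuits from Hardness}
This section is the standard argument of~\cite{NW94,KI04,DSY09}, with Theorem~\ref{thm:root} as the root extraction step.

\begin{proof}[Proof of Theorem~\ref{thm:pit}]
We may assume that $\varepsilon<1/2$ and that $n$ is large. Let $m=\lceil n^\varepsilon\rceil$ and $k=\lceil1/\varepsilon\rceil$, and let $q\in[m,2m]$ be a prime. Since $q^k\geq n$, we can choose $n$ distinct univariate polynomials of degree less than $k$ over $\F_q$. Let $S_1,\dots,S_n$ be their graphs over a fixed set of $m$ points. These are sets of size $m$ in a universe of size $\ell=mq\leq2m^2$, and any two share fewer than $k$ elements. Let $\vz$ be a tuple of $\ell$ variables indexed by this universe.

Let $C$ be a nonzero polynomial of degree $D=\poly(n)$ with a circuit of size $\poly(n)$ and depth $\Delta-5$. We claim that
\[
C\big(f_m(\vz|_{S_1}),\dots,f_m(\vz|_{S_n})\big)\neq0.
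\]
Suppose not. Make the substitutions $x_i=f_m(\vz|_{S_i})$ one at a time, and let step $i$ be the first that produces zero. In the polynomial obtained after step $i-1$, fix $x_{i+1},\dots,x_n$ and the $\vz$ variables outside $S_i$ to constants that keep it nonzero. This gives a nonzero polynomial $A(\vz|_{S_i},x_i)$ that vanishes at $x_i=f_m(\vz|_{S_i})$.

For $j<i$, the polynomial $f_m(\vz|_{S_j})$ has become multilinear in fewer than $k$ variables, so it has a $\sum\prod$ circuit of constant size. Thus $A$ has degree at most $kD$, and has a circuit of size $\poly(n)$ and depth at most $\Delta-3$. By Theorem~\ref{thm:root}, $f_m$ has a circuit of depth $\Delta$ and size $\poly(n)=\poly(m)$. This contradicts the hypothesis and proves the claim.

The polynomial in the claim has degree at most $mD$, so it is nonzero at some point of $\{0,\dots,mD\}^\ell$. The image of this grid under $\vz\mapsto(f_m(\vz|_{S_i}))_{i\leq n}$ is therefore a hitting set. Since $\{f_m\}$ is explicit, it can be listed in time $n^{O(m^2)}=n^{O(n^{2\varepsilon})}$.
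\end{proof}

\section{Factors of Polynomials in $\VNP$ and Other Classes}
\begin{proof}[Proof of Theorem~\ref{thm:others}]
We may assume that $f$ has degree $d\geq1$. Let $\Phi$ be the formula from Corollary~\ref{cor:formula}. It has size $\poly(r)$.

\paragraph{Boolean sums.}
A copy $\alpha P(\ell_1,\dots,\ell_n)+\beta$ is the sum of $\alpha S(\ell_1,\dots,\ell_n,\vu)+2^{-m}\beta$ over $\vu\in\{0,1\}^m$. Give each leaf of $\Phi$ its own $m$ auxiliary variables. If $R_1=\sum_{\vu}S_1(\vx,\vu)$ and $R_2=\sum_{\vv}S_2(\vx,\vv)$ are Boolean sums over disjoint tuples of lengths $m_1$ and $m_2$, then
\[
R_1R_2=\sum_{\vu,\vv}S_1S_2,\qquad R_1+R_2=\sum_{\vu,\vv}\big(2^{-m_2}S_1+2^{-m_1}S_2\big).
\]
Scalars and additive constants are handled as for the copies. Since $\Phi$ is a formula, the inputs of any gate have disjoint auxiliary variables, and we can apply these rules from the leaves up. The result is an expression $f=\sum_{\vv}S'(\vx,\vv)$ with $m\cdot\poly(r)$ auxiliary variables, where $S'$ has a circuit of size $(s+n)\poly(r)$. Also $\deg S'\leq d^2\deg S$, so the verifier of a family in $\VNP$ keeps polynomially bounded degree.

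\paragraph{Formulas and branching programs.}
In either model, a copy of $P$ has size $O(s+n)$, and sizes add under sums and products, up to a constant overhead per wire of $\Phi$. Substituting into $\Phi$ gives size $(s+n)\poly(r)$.
\end{proof}

\begin{thebibliography}{BKRRSS26}
\small
\bibitem[AW24]{AW24} R.~Andrews and A.~Wigderson. Constant-depth arithmetic circuits for linear algebra problems. In \emph{FOCS}, 2024.

\bibitem[BKRRSS25]{BKRRSS25} S.~Bhattacharjee, M.~Kumar, S.~S. Rai, V.~Ramanathan, R.~Saptharishi and S.~Saraf. Closure under factorization from a result of Furstenberg. arXiv:2506.23214, 2025.

\bibitem[BKRRSS26]{BKRRSS26} S.~Bhattacharjee, M.~Kumar, S.~S. Rai, V.~Ramanathan, R.~Saptharishi and S.~Saraf. Deterministic factorization of constant depth circuits from whitebox PIT. arXiv:2611.09035, 2026.

\bibitem[CKS18]{CKS18} C.-N. Chou, M.~Kumar and N.~Solomon. Some closure results for polynomial factorization and applications. arXiv:1803.05933, 2018.

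\bibitem[DSS17]{DSS17} P.~Dutta, N.~Saxena and A.~Sinhababu. Discovering the roots: Uniform closure results for algebraic classes under factoring. arXiv:1710.03214, 2017.

\bibitem[DSY09]{DSY09} Z.~Dvir, A.~Shpilka and A.~Yehudayoff. Hardness-randomness tradeoffs for bounded depth arithmetic circuits. \emph{SIAM J. Comput.} 39, 2009.

\bibitem[Fur67]{Fur67} H.~Furstenberg. Algebraic functions over finite fields. \emph{J. Algebra} 7, 1967.

\bibitem[GKKS16]{GKKS16} A.~Gupta, P.~Kamath, N.~Kayal and R.~Saptharishi. Arithmetic circuits: A chasm at depth 3. \emph{SIAM J. Comput.} 45, 2016.

\bibitem[HG26]{HG26} Q.-L. Huang and X.-S. Gao. Sparse polynomial GCD algorithms asymptotically linear in all fundamental parameters. arXiv:2609.08074, 2026.

\bibitem[Kal89]{Kal89} E.~Kaltofen. Factorization of polynomials given by straight-line programs. In \emph{Randomness and Computation}, JAI Press, 1989.

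\bibitem[KI04]{KI04} V.~Kabanets and R.~Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Comput. Complexity} 13, 2004.

\bibitem[Lec06]{Lec06} G.~Lecerf. Sharp precision in Hensel lifting for bivariate polynomial factorization. \emph{Math. Comp.} 75, 2006.

\bibitem[LST21]{LST21} N.~Limaye, S.~Srinivasan and S.~Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. In \emph{FOCS}, 2021.

\bibitem[NW94]{NW94} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{J. Comput. System Sci.} 49, 1994.

\bibitem[Oli16]{O16} R.~Oliveira. Factors of low individual degree polynomials. \emph{Comput. Complexity} 25, 2016.

\bibitem[ST21]{ST21} A.~Sinhababu and T.~Thierauf. Factorization of polynomials given by arithmetic branching programs. \emph{Comput. Complexity} 30, 2021.

\bibitem[WH31]{WH31} N.~Wiener and E.~Hopf. \"Uber eine Klasse singul\"arer Integralgleichungen. \emph{Sitzungsber. Preuss. Akad. Wiss.}, 1931.
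\end{thebibliography}

\end{document}
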